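\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A Single Plahte Triangle for String Amplitudes\\ of Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-point closed string tree amplitude is proportional to the area of a triangle whose sides are open string amplitudes. We extend this to any number $n$ of particles. All colour-ordered open string amplitudes fit into one triangle in a Hermitian space of dimension $(n-3)!$. Its angles are the multi-particle Mandelstam invariants, and twice its symplectic area is the closed string amplitude. No smaller dimension is possible. We then compute the signature of the area, which is the signature of the KLT kernel, for all real kinematics away from resonances. For physical $2\to n-2$ massless scattering below the first massive threshold it vanishes for every $n\geq5$.
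\end{abstract}

\section{Introduction}

Every closed string tree amplitude is a bilinear combination of colour-ordered open string amplitudes, as Kawai, Lewellen and Tye (KLT) discovered \cite{KLT}. The open string amplitudes are themselves tied together by the monodromy identities of Plahte \cite{Plahte}, which leave $(n-3)!$ of them independent for $n$ particles \cite{BDV,Stieberger}. At four points these two facts form one picture. The three open string amplitudes are the sides of a triangle, and the closed string amplitude is proportional to its area \cite{LM}.

Srisangyingcharoen and Mansfield \cite{SM} asked how this picture extends. The difficulty is that a planar Plahte polygon holds only $n-1$ of the $(n-1)!/2$ amplitudes. For $n=5$ they joined five quadrilaterals and wrote the closed string amplitude as a sum of four terms, each a product of two areas divided by the square of a side. We know of no area formula for $n\geq6$. The algebraic form of the KLT relations, by contrast, is well understood. It is given by the momentum kernel \cite{BDSV}, it is a twisted period relation \cite{Mizera1,Mizera2,BD}, and it has recently been extended to AdS string integrals of any multiplicity \cite{AdS}.

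In this paper we obtain two results for every $n\geq4$ and for arbitrary external states.

First, the four-point statement holds unchanged once the complex plane is replaced by a space $V\cong\mathbb{C}^{(n-3)!}$ with a non-degenerate, possibly indefinite, Hermitian form. Choose four legs and sort the orderings into three classes by the relative order of those legs. The amplitudes of each class are the components of one vector in $V$. The three vectors close into a triangle whose sides lie along fixed Lagrangian subspaces, and the closed string amplitude is twice its area. The precise statements are (\ref{angles}), (\ref{closure}) and (\ref{area}).

Second, we find the analogue of the orientation of the triangle. This is the signature of the area as a quadratic form in the open string amplitudes. We give it in closed form in (\ref{signature}), as a finite recursion in (\ref{recursion}), and as a sum over trees at low energy in (\ref{trees}).

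Several ingredients come from earlier work. Holding a cross ratio fixed and factorising the remaining integrals is the conformal block method \cite{DF}, which was applied to string amplitudes in \cite{VZ,BMRS}. A related factorisation, with Hodge numbers, is proved for Knizhnik--Zamolodchikov systems in \cite{BFM}. The link between three Lagrangian subspaces and the cup product on a sphere with three holes goes back to Wall and Meyer \cite{Wall,Meyer}; see also \cite{Thomas}. For a single integration variable the area form and its signature are classical \cite{DM,Thurston}. Our signature calculation uses the Hodge theory of unitary local systems \cite{Tim,HY} together with the Riemann--Roch theorem, as was done for other invariants in \cite{Budur,BS}. To our knowledge the $n$-point triangle and the resulting formulae for the signature of the KLT kernel are new.

Section two fixes conventions and shows why planar Plahte polygons cannot suffice. Section three constructs the triangle and computes its angles and area. Section four projects it onto planar triangles and treats five particles. Section five determines the signature and follows its changes as the kinematics vary, and section six evaluates it below the first massive threshold. We conclude in section seven. Two appendices state the published results on which the derivations rest.

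\section{Plahte Diagrams in the Plane}

We place legs $1,3,4$ at $x_1=0$, $x_3=1$, $x_4=\infty$. We write $x_2=z$ and $x_j=t_j$ for $j\in J=\{5,\dots,n\}$, and set
\begin{equation}
m=n-4,\qquad N=(n-3)!.
\end{equation}
Let $X\subset\mathbb{C}^{n-3}$ be the set of configurations in which no two positions coincide. With the Koba--Nielsen factor
\begin{equation}
u=\prod_{i<j,\ i,j\neq4}(x_j-x_i)^{s_{ij}},\qquad s_{ij}=2\alpha'k_i\cdot k_j,
\end{equation}
the open and closed string amplitudes are, up to constant normalisations,
\begin{equation}\label{amps}
\cA(\sigma)=\int_\sigma|u|\,F(x)\,d^{n-3}x,\qquad
\sA_n=\int_X|u|^2F(x)\widetilde F(\bar x)\prod_i d^2x_i .
\end{equation}
Here $d^2x_i$ is Lebesgue measure and the integrals are defined by analytic continuation. The rational functions $F$ and $\widetilde F$ are regular on $X$ and carry the polarisations. The label $\sigma$ is a cyclic ordering in which $1,3,4$ appear in that order, and it also denotes the corresponding chamber of the real part of $X$. All other orderings follow by reflection.

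The factor $u$ depends on $n(n-3)/2$ exponents, which we call free and treat as independent real variables. We define the remaining ones, $s_{13}$ and $s_{i4}$, by the sum rule $\sum_{j\neq i}s_{ij}=0$ for every $i$. A channel is a partition of the legs into sets $I$ and $I^c$, each with at least two elements. Its invariant is
\begin{equation}
s_I=\sum_{i<j,\ i,j\in I}s_{ij}=s_{I^c}.
\end{equation}
For massless states $s_I=\alpha'(\sum_{i\in I}k_i)^2$, in the mostly plus metric. For other states this holds modulo integers, since $\alpha'k_i^2$ is an integer. We call the kinematics \emph{non-resonant} if no $s_I$ is an integer. We call them \emph{generic} if the free exponents are algebraically independent over $\mathbb{Q}$. Generic points are dense and non-resonant.

As recalled in appendix \ref{appA}, the $\cA(\sigma)$ are the periods of a class $\xi$ in an $N$-dimensional space $H$. The classes with real periods form a real subspace $H_{\mathbb{R}}$, which for generic kinematics is the space of real solutions of the Plahte identities. The KLT relation reads $\sA_n=Q(\xi,\tilde\xi)$, where $Q$ is a non-degenerate symmetric bilinear form that is real on $H_{\mathbb{R}}$. It is therefore enough to describe $Q(\xi,\xi)$ for real $\xi$. Complex polarisations and unequal left and right movers follow by bilinearity.

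For four particles the Plahte identity is
\begin{equation}\label{four}
e^{i\pi s_{12}}\cA(2,1,3,4)+\cA(1,2,3,4)+e^{-i\pi s_{23}}\cA(1,3,2,4)=0 .
\end{equation}
Its three terms are the sides of a triangle, and twice the signed area of that triangle is
\begin{equation}\label{fourarea}
\sA_4=-\sin(\pi s_{12})\,\cA(2,1,3,4)\,\cA(1,2,3,4)=\frac{\cA(1,2,3,4)^2}{\cot\pi s_{12}+\cot\pi s_{23}} .
\end{equation}

A rank count shows what a generalisation must look like. A closed planar polygon with $p$ sides of fixed directions, not all parallel, has $p-2$ independent side lengths. Its area is thus a quadratic form of rank at most $p-2$. If the lengths are linear in the open string amplitudes and the area is to equal $Q$, then $p\geq(n-3)!+2$. A Plahte polygon has $n-1$ sides, which is too few for every $n\geq6$. We shall keep three sides and enlarge the ambient space.

\section{The Plahte Diagram for $n$-point Amplitudes}\label{secmain}

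Throughout this section the kinematics are generic.

\subsection{The ambient space and the three directions}

The coordinate $z$ fibres $X$ over $B=\mathbb{C}\setminus\{0,1\}$. The fibre $X_z$ is the configuration space of the $m$ points $t_j$ in $\mathbb{C}\setminus\{0,z,1\}$. Let $V_z$ be its twisted cohomology in degree $m$, with the Hermitian form $h$ of (\ref{hdef}). For $0<z<1$ the bounded real chambers of $X_z$ are the ways of arranging the $t_j$ in the intervals $(0,z)$ and $(z,1)$. There are $(m+1)!$ of these, so $\dim V_z=N$.

The spaces $V_z$ form a flat bundle $\mathcal V$ over $B$. A section is flat if its periods stay constant when a cycle and its branch of $u$ are moved continuously with $z$. The form $h$ is a cup product and is preserved by this transport. We define $V$ to be the space of flat sections over the closed upper half plane with $0$ and $1$ removed. It carries the symplectic form
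\begin{equation}
\omega(v,w)=-\operatorname{Im}h(v,w).
\end{equation}
For $n=4$ this is the complex plane with its usual area element.

The boundary of the half plane consists of the intervals
\begin{equation}
R_1=(-\infty,0),\qquad R_2=(0,1),\qquad R_3=(1,\infty).
\end{equation}
We say that an ordering $\sigma$ has class $j$ if $z\in R_j$ on its chamber. The three classes are the three relative orders of legs $1,2,3,4$ that appear in (\ref{four}). For $z\in R_j$, an ordering of class $j$ determines a real chamber of $X_z$. Integration over that chamber with weight $|u|$ is a linear function $p_\sigma$ on $V$, independent of $z\in R_j$. We set
\begin{equation}
L_j=\{v\in V:\ p_\sigma(v)\in\mathbb{R}\ \text{for all $\sigma$ of class $j$}\}.
\end{equation}
By appendix \ref{appA}, $L_j$ is the fixed space of complex conjugation on $V_z$ for $z\in R_j$. It has real dimension $N$, and $h$ is real on it. Hence $\omega$ vanishes on $L_j$, that is, $L_j$ is Lagrangian. These subspaces depend only on the $s_{ij}$, and they will be the directions of the sides.

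\subsection{The angles}

Let us compare $L_1$ and $L_2$ at the vertex $z=0$. Take a subset $S\subset J$ and put $I=\{1,2\}\cup S$. For an ordering $\alpha$ of $S$ and an ordering $\beta$ of $J\setminus S$, define
\begin{equation}
\sigma^-_{\alpha\beta}=(2,\alpha^T,1,3,\beta,4),\qquad \sigma^+_{\alpha\beta}=(1,\alpha,2,3,\beta,4),
\end{equation}
where $\alpha^T$ is $\alpha$ reversed. These orderings have classes $1$ and $2$ respectively.

Start from the chamber $\sigma^+_{\alpha\beta}$ with $z$ small and positive. Rotate $z$ and all $t_i$ with $i\in S$ about the origin through the angle $\pi$, keeping the other points fixed. The chamber is carried to $\sigma^-_{\alpha\beta}$, and its orientation is multiplied by $(-1)^{|S|}$. The factors of $u$ with both labels in $I$ acquire the total phase $e^{i\pi s_I}$. Every other factor returns to its positive branch. Therefore
\begin{equation}\label{phase}
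p_{\sigma^+_{\alpha\beta}}=(-1)^{|S|}e^{i\pi s_I}\,p_{\sigma^-_{\alpha\beta}} .
\end{equation}

Next we compute $h$ in terms of these functions. Attach to $I$ the string integral with legs $I\cup\{*\}$, where $*$ is one new leg. It keeps every $s_{ij}$ with $i,j\in I$ except $s_{12}$, and its other exponents are fixed by the sum rule. Attach an integral to $I^c$ in the same way, keeping every exponent except $s_{34}$. Both have generic kinematics. Let $K_I[\alpha|\alpha']$ and $K_{I^c}[\beta|\beta']$ be the matrices of their KLT forms with respect to the orderings $(1,\alpha,2,*)$ and $(3,\beta,4,*)$. For three legs $K=1$. We claim that the $p_{\sigma^+_{\alpha\beta}}$ are linear coordinates on $V$, and that
\begin{equation}\label{blocks}
h(v,w)=\sum_{S\subset J}\ \sum_{\alpha,\alpha',\beta,\beta'}
p_{\sigma^+_{\alpha\beta}}(v)\,K_I[\alpha|\alpha']\,K_{I^c}[\beta|\beta']\,\overline{p_{\sigma^+_{\alpha'\beta'}}(w)} .
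\end{equation}

To prove this, fix $0<z<r<1$. Let $U_S\subset X_z$ be the open set on which $|t_i|<r$ for $i\in S$ and $|t_j|>r$ for $j\notin S$. Different $S$ give disjoint sets. On $U_S$ we may write $u=g\,u_Iu_{I^c}$, with
\begin{align}
u_I&=\prod_{i\in S}t_i^{s_{1i}}(z-t_i)^{s_{2i}}\prod_{i<i'\in S}(t_{i'}-t_i)^{s_{ii'}},\nonumber\\
u_{I^c}&=\prod_{j\in J\setminus S}t_j^{\sum_{i\in I}s_{ij}}(t_j-1)^{s_{3j}}\prod_{j<j'\in J\setminus S}(t_{j'}-t_j)^{s_{jj'}} .
\end{align}
Apart from a constant, $g$ is a product of powers of $1-t_i$, $1-z/t_j$ and $1-t_i/t_j$. These all have positive real part on $U_S$. So $g$ is single valued and nowhere zero there, and we choose it positive at real points. Up to a change of gauge and a constant factor, neither of which affects $K$, the functions $u_I$ and $u_{I^c}$ are the Koba--Nielsen factors of the two smaller integrals.

Every class for $u_I$ has a compactly supported representative $\varphi$. We may take its support inside $|t_i|<r$, because a radial isotopy fixing $[0,z]$ moves any compact set there, and isotopies act trivially on cohomology. Likewise every class for $u_{I^c}$ has a compactly supported representative $\psi$ inside $|t_j|>r$. Then $g^{-1}\varphi\wedge\psi$, extended by zero, is a twisted cocycle on $X_z$. Doing this for bases of the two cohomologies gives a linear map from their tensor product to $V$. Call its image $V_S$.

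By Fubini's theorem this map takes the product of the two Hermitian forms to $h$. Different $V_S$ are orthogonal because the supports are disjoint. The direct sum of the tensor products is non-degenerate, so it injects into $V$. Its dimension is
\begin{equation}
\sum_{S\subset J}|S|!\,(m-|S|)!=(m+1)!=N ,
\end{equation}
and hence $V=\bigoplus_SV_S$.

If $\alpha$ orders $S$, the chamber $\sigma^+_{\alpha\beta}$ lies in $U_S$ and is the product of the chambers $(1,\alpha,2,*)$ and $(3,\beta,4,*)$. The period of $g^{-1}\varphi\wedge\psi$ over it is then the product of the two periods, up to a sign that depends only on $S$. If $\alpha$ orders a different subset, the chamber misses $U_S$ and the period is zero. This proves the claim.

It follows from the claim and (\ref{phase}) that $L_2$ is the set where all $p_{\sigma^+}$ are real and $L_1$ is the set where all $p_{\sigma^-}$ are real. Indeed each $L_j$ is contained in the stated set and has the same dimension. So both subspaces split along the blocks $V_S$, and on $V_S$ one is the other rotated by the angle $-\pi s_I$.

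The M\"obius map $x\mapsto1/(1-x)$ permutes $0,1,\infty$ cyclically. It preserves the upper half plane and the orientation of the real line, and by the sum rule it preserves $|u|$ after relabelling. The same argument therefore applies at the other two vertices, each with its own orthogonal splitting $V=\bigoplus_SV_S$. We obtain
\begin{equation}\label{angles}
L_{j+1}\cap V_S=e^{-i\pi s_I}\,(L_j\cap V_S),\qquad
I=\begin{cases}\{1,2\}\cup S,&j=1,\\ \{2,3\}\cup S,&j=2,\\ \{2,4\}\cup S,&j=3,\end{cases}
\end{equation}
where $L_4=L_1$. Thus each vertex has $N$ exterior angles, defined modulo $\pi$. The angle $-\pi s_I$ occurs $|S|!\,(m-|S|)!$ times. For $n=4$ these are the three angles of (\ref{four}).

\subsection{The sides and the area}

Now let $\xi\in H_{\mathbb{R}}$. The fibration $X\to B$ is locally trivial, and its fibres have compactly supported twisted cohomology only in degree $m$. The Leray spectral sequence therefore has a single row and identifies $H$ with $H^1_c(B,\mathcal V)$. In other words, $\xi$ is represented by a closed, compactly supported one-form
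\begin{equation}
\eta=\eta_x\,dx+\eta_y\,dy,\qquad z=x+iy,
\end{equation}
with values in $\mathcal V$. This identification respects cup products, restriction to the real chambers and complex conjugation. So we may integrate over the fibres first:
\begin{align}
\cA(\sigma)&=\int_{R_j}p_\sigma(\eta)\qquad(\sigma\text{ of class }j),\label{fib1}\\
Q(\xi,\xi)&=\frac i2\int_B\big[h(\eta_x,\eta_y)-h(\eta_y,\eta_x)\big]\,dx\,dy=\int_B\omega(\eta_x,\eta_y)\,dx\,dy .\label{fib2}
\end{align}

Since $\xi$ is real, we may average $\eta$ with its conjugate and assume that it is invariant. This has two consequences. On $R_j$ the component $\eta_x$ takes values in $L_j$. Also, the two half planes contribute equally to (\ref{fib2}), because conjugation reverses the sign of both $\omega$ and $dy$.

The upper half plane is simply connected, so on it $\eta=dZ$ for a map $Z$ with values in $V$. The map $Z$ is constant near each of $0$, $1$ and $\infty$, and it sends $R_j$ into a translate of $L_j$. It plays the role of the Schwarz--Christoffel map. Let $e_j=\int_{R_j}dZ$ be the displacement along $R_j$. From (\ref{fib1}), and since the boundary is a closed curve,
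\begin{equation}\label{closure}
e_j\in L_j,\qquad p_\sigma(e_j)=\cA(\sigma)\ \text{ for all $\sigma$ of class $j$},\qquad e_1+e_2+e_3=0 .
\end{equation}
The $p_\sigma$ of each class include a set of coordinates on $V$, so the amplitudes determine the $e_j$ uniquely. Every colour-ordered amplitude is a component of one of the three sides.

The converse also holds. By (\ref{phase}), $L_1\cap L_2=0$, so the triples $e_j\in L_j$ with zero sum form a real space of dimension $N$. The map from $H_{\mathbb{R}}$ to this space is injective, because a class is determined by its periods. It is therefore bijective. The closure of this one triangle is equivalent to the full set of Plahte identities.

It remains to evaluate (\ref{fib2}). By Stokes' theorem,
\begin{equation}
Q(\xi,\xi)=2\int_{y>0}Z^*\omega=\oint\omega(Z,dZ).
\end{equation}
Let $P_j$ be the value of $Z$ at the start of $R_j$. Along $R_j$ both $Z-P_j$ and $dZ$ lie in $L_j$, where $\omega$ vanishes. So this interval contributes $\omega(P_j,e_j)$, whatever path $Z$ follows. Choose $P_1=0$, so that $P_2=e_1$ and $P_3=-e_3$. Only $R_2$ contributes, and we arrive at
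\begin{equation}\label{area}
\boxed{\ \sA_n=\omega(e_1,e_2)=2\Delta\ }
\end{equation}
where $\Delta$ is the symplectic area of the flat triangle with sides $e_1,e_2,e_3$.

For unequal left and right movers there are two triangles, and $\sA_n=\omega(e_1,\tilde e_2)$ is twice their mixed area. To see this, expand $0=\omega(e_3,\tilde e_3)=\omega(e_1+e_2,\tilde e_1+\tilde e_2)$. It gives $\omega(e_1,\tilde e_2)=\omega(\tilde e_1,e_2)$, so this expression is the symmetric bilinear form belonging to (\ref{area}).

The dimension of $V$ cannot be lowered. Suppose that $Q$ is twice the mixed area of triangles in a symplectic space of real dimension $2k$, with sides that are linear in the amplitudes and lie in fixed Lagrangian subspaces. Then $Q$ depends on its first argument only through one side, which has $k$ components. Since $Q$ has rank $N$, we need $k\geq N$.

\section{Planar Projections and 5-point Amplitudes}

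The triangle can be drawn in the plane one component at a time. At the vertex $z=0$, choose in each $L_2\cap V_S$ a basis that is orthonormal for $h$, with norms $\epsilon_k=\pm1$. Together these vectors form a complex basis of $V$. The $k$th coordinates of $e_1,e_2,e_3$ are the sides of a planar triangle, which has the Plahte angle $-\pi s_I$ at that vertex. If $\Delta_k$ is its signed area, then (\ref{area}) becomes
\begin{equation}
\sA_n=2\sum_{k=1}^{(n-3)!}\epsilon_k\Delta_k .
\end{equation}

We can also write the area without choosing a basis. Substituting (\ref{phase}) and (\ref{blocks}) into (\ref{area}) gives
\begin{align}\label{explicit}
\sA_n=-\sum_{S\subset J}(-1)^{|S|}\sin(\pi s_I)\sum_{\alpha,\alpha',\beta,\beta'}
&\cA(2,\alpha^T,1,3,\beta,4)\,K_I[\alpha|\alpha']\nonumber\\
&\times K_{I^c}[\beta|\beta']\,\widetilde\cA(1,\alpha',2,3,\beta',4).
\end{align}
Both sides are meromorphic in the exponents, so this formula extends to non-generic and complex kinematics. Its block structure can also be read off from the rules for the inverse kernel in \cite{Mizera1}. The three expressions $\omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_1)$ for the area give three such formulae, and their equality is the $n$-point law of sines.

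For five particles there are two blocks, $S=\emptyset$ and $S=\{5\}$, each of dimension one. Their metrics follow from (\ref{fourarea}), and we find
\begin{equation}\label{five}
\sA_5=\frac{2\Delta_\emptyset}{\cot\pi s_{35}+\cot\pi s_{45}}+\frac{2\Delta_{\{5\}}}{\cot\pi s_{15}+\cot\pi s_{25}},
\end{equation}
where the two planar triangles have signed areas
\begin{align}
\Delta_\emptyset&=-\tfrac12\sin(\pi s_{12})\,\cA(2,1,3,5,4)\,\cA(1,2,3,5,4),\nonumber\\
\Delta_{\{5\}}&=\tfrac12\sin(\pi s_{125})\,\cA(2,5,1,3,4)\,\cA(1,5,2,3,4).
\end{align}
The formula of \cite{SM} involves eight areas and divides by squares of amplitudes. Equation (\ref{five}) is linear in two areas, and its coefficients depend only on the angles.

As a check, take $F=\widetilde F=1$ and $s_{25}\to0$. The integrals over $z$ and $t_5$ decouple, the second term vanishes, and the first becomes a product of two factors of the form (\ref{fourarea}). For $s_{35}\to0$ the integrals decouple in the variables $z$ and $t_5/z$, and the second term gives the corresponding product.

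\section{The Signature of the Area and Its Dynamics}

At four points the sign of the area is fixed by the angles. For larger $n$ the area may take both signs as $\xi$ ranges over $H_{\mathbb{R}}$. The invariant that replaces the sign is the signature $\tau_n$ of $Q$. However $Q$ is diagonalised, it consists of $(N+\tau_n)/2$ positive and $(N-\tau_n)/2$ negative squares. By (\ref{closure}) and (\ref{area}), $\tau_n$ is the Maslov index of $L_1,L_2,L_3$, up to the sign convention \cite{Wall,Thomas}. We now compute it for all real non-resonant kinematics.

\subsection{A closed formula}

Let $\Xb=\overline{\mathcal M}_{0,n}$ be the stable compactification of $X$, of dimension $d=n-3$. Its boundary $D$ has one component $D_I$ for each channel, and $u$ has exponent $s_I$ along $D_I$. Since $u$ is a product of real powers of rational functions,
\begin{equation}\label{principal}
\sum_Is_ID_I=0\quad\text{in }H^2(\Xb,\mathbb{R}).
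\end{equation}
Write $s_I=\lfloor s_I\rfloor+\{s_I\}$. On the line bundle $\mathcal E=\mathcal O(\sum_I\lfloor s_I\rfloor D_I)$ the twisted differential has residues $\{s_I\}\in(0,1)$. By (\ref{principal}), $c_1(\mathcal E)=-\sum_I\{s_I\}D_I$.

The results quoted in appendix \ref{appB} decompose $H$ into pieces isomorphic to $H^q(\Xb,\Omega^p(\log D)\otimes\mathcal E)$ with $p+q=d$. These groups vanish for $p+q\neq d$, because the twisted cohomology vanishes in all other degrees. For the same reason every class is primitive, so the Hermitian form has sign $(-1)^q$ on the $(p,q)$ piece. Hence
\begin{equation}
\tau_n=\sum_{p=0}^d\chi\big(\Xb,\Omega^p(\log D)\otimes\mathcal E\big).
\end{equation}

The residue sequence gives $[\Omega^1(\log D)]=[\Omega^1]+\sum_I([\mathcal O]-[\mathcal O(-D_I)])$ in $K$-theory. If $y_1,\dots,y_d$ are the Chern roots of the tangent bundle, it follows that
\begin{equation}
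\sum_p\operatorname{ch}\Omega^p(\log D)=\prod_k(1+e^{-y_k})\prod_I\frac2{1+e^{-D_I}} .
\end{equation}
Put $b_I=1-2\{s_I\}$. The Riemann--Roch theorem \cite{Hirzebruch} now gives
\begin{equation}
\tau_n=\int_{\Xb}\prod_k\frac{y_k}{\tanh(y_k/2)}\prod_I\frac{e^{b_ID_I/2}}{\cosh(D_I/2)} .
\end{equation}
Doubling all the classes $y_k$ and $D_I$ multiplies the top degree part by $2^d$, and this factor is absorbed by the $d$ numerators $y_k$. In terms of the Hirzebruch class $\mathsf L(\Xb)=\prod_ky_k/\tanh y_k$ we obtain
\begin{equation}\label{signature}
\boxed{\ \tau_n=\int_{\overline{\mathcal M}_{0,n}}\mathsf L(\Xb)\prod_I\frac{e^{b_ID_I}}{\cosh D_I}\ }
\end{equation}
where the product runs over all channels.

For $n=4$ this is $\tau_4=b_{12}+b_{23}+b_{24}=\pm1$, the statement that the interior angles of a triangle add up to $\pi$. For $n=5$ there are ten divisors $D_{ij}$. They satisfy $D_{ij}^2=-1$, and two of them meet, once, exactly when their labels are disjoint. The surface $\Xb$ has signature $-3$. Expanding (\ref{signature}) to second order yields
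\begin{equation}\label{sigfive}
\tau_5=2+\sum_{\{ij,kl\}}b_{ij}b_{kl}-\frac12\sum_{i<j}b_{ij}^2 ,
\end{equation}
where the first sum is over the fifteen unordered pairs of disjoint $ij$ and $kl$.

\subsection{Crossing a resonance}

The signature is locally constant on the non-resonant set. When some $s_I$ in (\ref{angles}) reaches an integer, two sides of the triangle become parallel within one block. For four particles this degeneration was described in \cite{SM}. Let us find its effect in general.

Suppose that $s_I$ increases through an integer while no other invariant is integral. Then $b_I$ jumps from $-1$ to $1$, and the corresponding factor in (\ref{signature}) changes by $2\tanh D_I$. For a smooth divisor $D'$ in a compact complex manifold $Y$, the normal bundle sequence gives
\begin{equation}\label{adjunction}
\int_Y\mathsf L(Y)\tanh(D')\,\gamma=\int_{D'}\mathsf L(D')\,\gamma
\end{equation}
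for every class $\gamma$. The jump is therefore an integral over $D_I$.

Now $D_I$ is the product of the moduli spaces for the legs $I\cup\{*\}$ and $I^c\cup\{*\}$. Any other divisor $D_{I'}$ either misses $D_I$ or meets it transversally in a boundary divisor of one factor. Every boundary divisor of either factor arises once in this way. Give each factor the exponents $s_{ij}$ of its own legs, with one of them shifted by the integer $-s_I$ so that the sum rule can hold. The invariant of the divisor cut out by $D_{I'}$ is then $s_{I'}$ modulo integers. The integral over $D_I$ thus splits into two copies of (\ref{signature}), and
\begin{equation}\label{jump}
\tau_n\big|_{\text{after}}-\tau_n\big|_{\text{before}}=2\,\tau_I\,\tau_{I^c}.
\end{equation}
Here $\tau_I$ and $\tau_{I^c}$ are the signatures of the two factors at the resonance, and the signature for three legs is $1$.

We also need one starting value. Take all free exponents positive and so small that every $|s_I|<1$. This is the region in which all solutions of the scattering equations were shown to be real in \cite{CMZ}. The negative invariants are exactly those of the channels $\{4\}\cup T$ with $\emptyset\neq T\subset\{2\}\cup J$. So $\mathcal E=\mathcal O(-D_-)$, where $D_-$ is the sum of their divisors.

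Consider the $N$ linearly independent Parke--Taylor forms of the orderings $(1,\alpha,3,4)$. Each has logarithmic poles only in channels that are consecutive in its ordering. The neighbours of leg $4$ are $1$ and $3$, so there is no pole along $D_-$. These forms are therefore sections of $\Omega^d(\log D)\otimes\mathcal E$. The $(d,0)$ piece is then all of $H$, and $\tau_n=N$. In this region the closed string amplitude is a sum of $(n-3)!$ positive squares.

Now take any generic kinematics $s$. By (\ref{signature}) we may shift the free exponents by integers so that they lie in $(0,1)$. The ray $\lambda s$ with $0<\lambda\leq1$ starts in the region just described. It meets the resonance $|s_I|=k$ at $\lambda=k/|s_I|$. Distinct channels have non-proportional invariants, so the ray meets resonances one at a time. Adding up the jumps (\ref{jump}) gives
\begin{equation}\label{recursion}
\tau_n(s)=(n-3)!+2\sum_I\sgn(s_I)\sum_{k=1}^{\lfloor|s_I|\rfloor}(\tau_I\tau_{I^c})\Big(\frac{k\,s}{|s_I|}\Big).
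\end{equation}
The kinematics of each factor on the right are again generic, since its free exponents are ratios to $s_I$ of linear forms that are independent of $s_I$ and of each other. The recursion can thus be iterated down to three legs. It determines $\tau_n$ in finitely many steps without any intersection theory.

\section{The Signature below the First Massive Threshold}

Consider massless states with $0<|s_I|<1$ in every channel. Then $b_I=\sgn(s_I)-2s_I$, and the second term drops out of (\ref{signature}) by (\ref{principal}). Each factor becomes $1+\sgn(s_I)\tanh D_I$. Expanding the product and using (\ref{adjunction}) repeatedly, we get
\begin{equation}\label{strata}
\tau_n=\sum_T\Big(\prod_{I\in T}\sgn s_I\Big)\operatorname{sign}(D_T).
\end{equation}
The sum is over trees $T$ with $n$ labelled leaves and vertices of valence at least three. Each tree is identified with the set of channels of its internal edges, and $D_T=\bigcap_{I\in T}D_I$.

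For a smooth projective variety the signature equals the $\chi_y$ genus at $y=1$ \cite{Hirzebruch}. This genus extends to an additive and multiplicative invariant of all varieties, with $\chi_1(\mathbb{C})=-1$. Adding one puncture at a time gives
\begin{equation}
\chi_1(\mathcal M_{0,\nu})=\prod_{j=2}^{\nu-2}(-1-j)=\tfrac12(-1)^{\nu-3}(\nu-1)! .
\end{equation}
The variety $D_T$ is the disjoint union of the open strata of the trees $T'\supset T$. Each such stratum is a product of spaces $\mathcal M_{0,\nu_v}$, where $\nu_v$ is the valence of the vertex $v$. In (\ref{strata}) the stratum of $T'$ therefore has total coefficient $\prod_{I\in T'}(1+\sgn s_I)$. A tree has one more vertex than it has internal edges, so
\begin{equation}\label{trees}
\tau_n=\frac12\sum_{T:\ s_I>0\ \forall I\in T}\ \prod_v(-1)^{\nu_v-3}(\nu_v-1)! .
\end{equation}
Only trees whose internal lines are all spacelike contribute.

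Let us apply this to physical $2\to n-2$ scattering at centre of mass energy $E$, with $\alpha'E^2<1$ and no invariant equal to zero. Call the incoming momenta $p$ and $p'$. A channel that does not separate them carries a sum of outgoing momenta, so $-1<s_I<0$. A channel that separates them carries $q=p-P=P'-p'$, where $P$ and $P'$ are complementary sums of outgoing momenta. If $q$ were timelike, then either $p=q+P$ or $p'=P'-q$ would be timelike, which is false. Moreover $q^2\leq-2p\cdot P\leq E^2$. Hence $0<s_I<1$ in these channels.

The trees in (\ref{trees}) are then the chains running from one incoming leg to the other. A chain is an ordered partition of the $n-2$ outgoing legs into non-empty blocks. A block of size $l$ gives a vertex of valence $l+2$ and weight $(-1)^{l-1}(l+1)!$. The exponential generating function of one block is
\begin{equation}
f(w)=\sum_{l\geq1}(-1)^{l-1}(l+1)w^l=1-\frac1{(1+w)^2},
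\end{equation}
and that of all chains is $f/(1-f)=2w+w^2$. Therefore
\begin{equation}\label{physical}
\tau_n=\frac{(n-2)!}2\,[w^{n-2}]\,(2w+w^2)=\begin{cases}1,&n=4,\\0,&n\geq5.\end{cases}
\end{equation}
For $n\geq5$ the KLT form thus has exactly $(n-3)!/2$ positive and $(n-3)!/2$ negative squares throughout this region. No choice of a real basis of open string amplitudes turns it into a sum of squares of one sign.

\section{Conclusions}

We have shown that the four-point relation between the Plahte triangle and the closed string amplitude holds at every multiplicity. All open string amplitudes are components of the sides of one triangle in $\mathbb{C}^{(n-3)!}$. Its closure is equivalent to the Plahte identities, its angles are channel invariants, and twice its area is the closed string amplitude. The metric of the ambient space is built from KLT kernels with fewer legs, and its dimension is the least possible. At five points the construction gives a formula linear in two planar areas.

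We have also determined the signature of the KLT kernel for all real non-resonant kinematics. It changes only at string resonances, and the change factorises into signatures of lower multiplicity. It is maximal when the free exponents are small and positive. It is zero for physical $2\to n-2$ massless scattering of five or more particles below the first massive threshold.

All of these results concern tree level. Whether the monodromy relations at higher genus admit a similar diagram remains open.

\appendix
\section{Twisted Cohomology and the KLT Relations}\label{appA}

Let $Y\subset\mathbb{C}^r$ be either $X$, at any multiplicity, or a fibre $X_z$. The twisted differential on single-valued forms is $\nabla=d+d\log u\,\wedge$. The exponents of $u$ along the boundary of the standard normal crossing compactification of $Y$ are among the $s_I$. We assume that they are real and not integers.

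Under this assumption the cohomology of $\nabla$ vanishes outside degree $r$, both with and without compact supports. In degree $r$ the natural map from compactly supported to ordinary cohomology is an isomorphism. When $Y$ is defined over $\mathbb{R}$, each real chamber $\sigma$ has a period $p_\sigma(\varphi)=\int_\sigma|u|\varphi$, computed with a compactly supported representative and the standard orientation of $\mathbb{R}^r$. The periods over the bounded chambers are linear coordinates on the cohomology. These results can be found in \cite{AK,OT}. For $Y=X$ we call the cohomology $H$, and there are $(n-3)!$ bounded chambers.

For compactly supported representatives we define
\begin{equation}\label{hdef}
h(\varphi,\psi)=\Big(\frac i2\Big)^r(-1)^{r(r-1)/2}\int_Y|u|^2\,\varphi\wedge\bar\psi .
\end{equation}
This form is Hermitian, and it is non-degenerate by Poincar\'e duality. The prefactor turns $d^rx\wedge d^r\bar x$ into Lebesgue measure, and with it $h$ is multiplicative on products.

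Let $\kappa$ be complex conjugation of the coordinates, and put $\rho\varphi=\overline{\kappa^*\varphi}$. This operation commutes with $\nabla$, and it maps $V_z$ to $V_{\bar z}$. Since $\kappa$ preserves $|u|$ and has degree $(-1)^r$,
\begin{equation}
h(\rho\varphi,\rho\psi)=\overline{h(\varphi,\psi)} .
\end{equation}
For $Y$ defined over $\mathbb{R}$ we also have $p_\sigma(\rho\varphi)=\overline{p_\sigma(\varphi)}$. The classes with real periods are then exactly the fixed points of $\rho$. They form a real form of the cohomology, and $h$ is real on them.

Finally, let $\xi$ and $\tilde\xi$ be the classes of $F\,d^{n-3}x$ and $\widetilde F\,d^{n-3}x$. The analytically continued integrals (\ref{amps}) are
\begin{equation}
\cA(\sigma)=p_\sigma(\xi),\qquad \sA_n=h(\xi,\rho\tilde\xi)=:Q(\xi,\tilde\xi).
\end{equation}
Expressing $Q$ in terms of periods gives the twisted period relations \cite{CM,HY}, which are the KLT relations \cite{Mizera2,BD}. The matrix of $Q$ in a basis of orderings is the KLT kernel.

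\section{Hodge Theory of Unitary Local Systems}\label{appB}

Let $\Xb$ be a smooth projective variety of dimension $d$, and let $D$ be a simple normal crossing divisor. Consider a unitary local system of rank one on $\Xb\setminus D$ with non-trivial monodromy around every component of $D$. Let $\mathcal E$ be the extension of its flat line bundle whose residues lie in $(0,1)$.

The cohomology of the local system in degree $k$ then has a Hodge decomposition \cite{Tim,CKS}. Its $(p,q)$ piece, with $p+q=k$, is isomorphic to $H^q(\Xb,\Omega^p(\log D)\otimes\mathcal E)$. In degree $d$ the pieces are orthogonal for the cup product pairing, and the Hodge--Riemann relations hold: a non-zero primitive class of type $(p,q)$ satisfies
\begin{equation}
i^{p-q}(-1)^{d(d-1)/2}\int|u|^2\,\varphi\wedge\bar\varphi>0 .
\end{equation}
Comparing with (\ref{hdef}), the sign of $h$ on such a class is $i^{d-p+q}=(-1)^q$.

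\end{document}
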